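\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Utility maximization with constraints and unbounded payoffs]
{Utility maximization with constraints and unbounded payoffs:\\
A short proof of the theorem of Hu, Liang and Tang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Hu, Liang and Tang that solves the exponential utility maximization problem under convex portfolio constraints when the payoff has only fixed exponential moments. The proof covers existence and uniqueness for the underlying quadratic backward stochastic differential equation (BSDE) as well as optimality of the associated strategy. It uses neither BSDE theory nor convex duality. The main observation is that the candidate optimal gain, multiplied by its marginal utility, is a local submartingale. Stopping this product when the gain reaches $-n$ gives one inequality, from which both the martingale property of the value process and uniqueness follow. The argument also removes the lower bound on the payoff from the companion theorem on martingale wealth processes.

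\medskip
\noindent\textit{Keywords}: Exponential utility, portfolio constraints, unbounded payoff, quadratic BSDE, martingale optimality principle.

\noindent\textit{Mathematics Subject Classification (2020)}: 91G10, 60H10, 60H30.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with an investor who has exponential utility, trades under a \emph{convex constraint}, and must deliver an \emph{unbounded payoff} $F$ at maturity. For bounded $F$, Hu et al.~\cite{HIM} expressed the value and the optimal strategy through the solution $(Y,Z)$ of a quadratic BSDE. The main theorem of Hu, Liang and Tang \cite[Theorem 4.2]{HLT}, together with the well-posedness result \cite[Theorem 3.7]{HLT} on which its statement rests, extends this description to payoffs with fixed exponential moments. Our purpose is to prove both statements by elementary means.

The difficulty lies in showing that the candidate optimal value process is a true martingale. The BMO argument of \cite{HIM} is no longer available. In \cite{HLT}, the process is identified with the stochastic exponential of a subgradient of the generator. Its entropy is then bounded by means of the Legendre transform, a sequence of changes of measure and Fenchel's inequality, and the de la Vall\'ee-Poussin theorem is applied. Uniqueness is deduced from a dual control problem. This scheme originates with Delbaen et al.~\cite{DHR1}. It was adapted to the critical exponent in \cite{DHR2} and to monotone generators by Wang et al.~\cite{WLGF}. The other classical uniqueness argument, due to Briand and Hu \cite{BH2}, requires exponential moments of every order and so does not give the theorem.

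As for existence, \cite{HLT} truncates $F$ from both sides, invokes the existence, comparison and monotone stability theorems of Kobylanski \cite{Kob}, and passes to the limit by the localization of Briand and Hu \cite{BH1}. Barrieu and El Karoui \cite{BEK} avoid \cite{Kob} by developing a stability theory for quadratic semimartingales. None of these results is used below.

We now describe the two parts of the proof and what each owes to earlier work.

In \textbf{Section \ref{sec:bsde}}, we take $Y$ to be the logarithm of the minimal expected loss over strategies with bounded wealth. Dynamic programming shows that $Y$ solves the BSDE up to a nondecreasing remainder, and Jensen's inequality shows that the remainder vanishes. Deriving the equation from the value process is a known approach: see Mania and Schweizer \cite{MS} for bounded claims, and Lim and Quenez \cite{LQ} for claims bounded on one side. Our first step is the standard argument found there.

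In \textbf{Section \ref{sec:main}}, we replace the entropy method. Let $X$ be the candidate optimal gain and $L=e^{Y-X}$, with unit risk aversion. Because the investor is allowed to scale a position down, $LX$ has nonnegative drift. Its positive part is at most $e^Y$, since $xe^{-x}\le1$. Its negative part is therefore controlled in mean, which prevents $L$ from losing mass. The product of optimal wealth and marginal utility is a familiar object in duality theory (see Kramkov and Schachermayer \cite{KrS}), and the projection inequality that gives the sign of the drift appears in \cite[Remark 4.4]{HLT} as a step of the entropy estimate. What seems to be new is that this sign makes that estimate unnecessary. For uniqueness, we combine the same bound with linearization along one solution, a device used in \cite{DHR2}.

Section \ref{sec:model} sets up the problem, and Section \ref{sec:concl} concludes.

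\section{The investment problem}\label{sec:model}

\subsection{Preliminaries}
Let $B$ be an $m$-dimensional Brownian motion on $(\Omega,\F,\mathbb P)$, with augmented natural filtration $(\F_t)_{t\in[0,T]}$. There are a bond with zero interest rate and $d\le m$ stocks. Their volatility $\sigma$ is a predictable $d\times m$ matrix of full rank, and the market price of risk $\theta$ is a bounded predictable $\mathbb R^m$-valued process. Fix a closed convex set $\mathcal C\subset\mathbb R^d$ containing $0$. A \emph{strategy} is a predictable $\mathcal C$-valued process $\pi$ with $\int_0^T|\sigma_t^{tr}\pi_t|^2dt<\infty$ a.s. It generates the wealth
\[
X^\pi_t=x+\int_0^t\pi_s^{tr}\sigma_s(dB_s+\theta_s\,ds).
\]
A process is in \emph{Class (D)} if its values at stopping times form a uniformly integrable family.

We use It\^o's formula, Girsanov's theorem for the bounded drift $\theta$, the Doob and Burkholder--Davis--Gundy (BDG) inequalities, and the following textbook facts (see, e.g., \cite{KS}).
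\begin{itemize}
\item A local submartingale in Class (D) is a submartingale.
\item A submartingale with right-continuous mean has a c\`adl\`ag version, and this version is the sum of a local martingale and a nondecreasing process (Doob--Meyer).
\item Every local martingale is a constant plus a stochastic integral with respect to $B$. In particular it is continuous, and it is constant if it has finite variation.
\end{itemize}

\subsection{Payoffs and admissible strategies}
Let $\alpha>0$ be the risk aversion, and let $F$ be $\F_T$-measurable.

\begin{assumption}\label{ass}
There are real numbers $p>1$ and $\varepsilon>0$ such that
\[
E[e^{p\alpha F^+}]<\infty,\qquad E[e^{\varepsilon F^-}]<\infty.
\]
\end{assumption}

\begin{definition}\label{def:adm}[\textbf{Admissible strategies $\mathcal A_D^{conv}$}]
A strategy $\pi$ belongs to $\mathcal A_D^{conv}$ if $e^{-\alpha(X^\pi-Y)}$ is in Class (D), where $Y$ is given by Theorem \ref{thm:bsde} below.
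\end{definition}

For an $\F_t$-measurable initial wealth $\xi$, the problem is to determine
\begin{equation}\label{eq:V}
V(t,\xi)=\esssup_{\pi\in\mathcal A_D^{conv}}
E\big[-e^{-\alpha(\xi+X^\pi_T-X^\pi_t-F)}\,\big|\,\F_t\big]
\end{equation}
and a strategy attaining it. In \cite[Section 2.3]{HLT}, admissibility is first phrased as the Class (D) property of $V(\cdot,X^\pi)$ and then made explicit as in Definition \ref{def:adm}. Theorem \ref{thm:main} confirms that $V(t,X_t^\pi)=-e^{-\alpha(X_t^\pi-Y_t)}$.

\section{The quadratic BSDE}\label{sec:bsde}

The equation attached to \eqref{eq:V} is
\begin{equation}\label{eq:bsde}
Y_t=F+\int_t^Tf(s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s,\qquad t\in[0,T],
\end{equation}
with generator
\begin{equation}\label{eq:f}
f(t,z)=\frac\alpha2\dist^2\Big(z+\frac{\theta_t}\alpha,\ \sigma_t^{tr}\mathcal C\Big)-z\cdot\theta_t-\frac{|\theta_t|^2}{2\alpha}.
\end{equation}
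A solution consists of a continuous adapted $Y$ and a predictable $Z$ with $\int_0^T|Z_t|^2dt<\infty$ a.s.

Multiplying $F,\mathcal C,\pi,x,Y,Z$ by $\alpha$ and dividing $\varepsilon$ by $\alpha$ reduces everything to unit risk aversion, and $x$ only contributes a constant factor to the utility. Hence, \emph{except in the statements of the theorems, we take $\alpha=1$ and $x=0$.} Since $\sigma_t^{tr}$ is injective, we may identify a strategy $\pi$ with $k=\sigma^{tr}\pi$. This process takes values in the closed convex set $K_t=\sigma_t^{tr}\mathcal C\ni0$, and its wealth is $X^k=\int_0^\cdot k\cdot(dB+\theta\,dt)$.

\subsection{The generator and two elementary relations}
Completing the square in \eqref{eq:f} gives
\[
f(t,z)=\min_{k\in K_t}h(t,z,k),\qquad h(t,z,k)=\tfrac12|z-k|^2-k\cdot\theta_t.
\]
Given a predictable $Z$ with $\int_0^T|Z_t|^2dt<\infty$, the minimum at $z=Z_t$ is attained at
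\[
k^\star_t=\Proj_{K_t}(Z_t+\theta_t).
\]
This process is predictable and $|k^\star|\le|Z+\theta|$, so it is a strategy. As a projection onto a convex set, it satisfies
\begin{equation}\label{eq:proj}
(Z_t+\theta_t-k^\star_t)\cdot(k^\star_t-k)\ge0\qquad\text{for all }k\in K_t.
\end{equation}

Suppose that $Y=Y_0-\int_0^\cdot f(s,Z_s)ds+\int_0^\cdot Z\cdot dB+D$ for some process $D$. Comparing exponents, we obtain for every strategy $k$
\begin{equation}\label{eq:factor}
e^{Y-X^k}=\mathcal E^k\,e^{Y_0+A^k+D},
\end{equation}
where $\mathcal E^k$ is the stochastic exponential of $\int_0^\cdot(Z-k)\cdot dB$ and
\[
A^k_t=\int_0^t\big(h(s,Z_s,k_s)-f(s,Z_s)\big)ds.
\]
The process $A^k$ is nondecreasing, so $\mathcal E^ke^{A^k}$ is a local submartingale. Moreover $A^{k^\star}=0$.

Next, let $\rho$ be the stochastic exponential of $-\int_0^\cdot\theta\cdot dB$, and define the minimal martingale measure by $d\Q=\rho_T\,d\mathbb P$. Every $X^k$ is a local $\Q$-martingale. Since $\rho_T\in L^2(\mathbb P)$, Assumption \ref{ass} gives $F\in L^1(\Q)$. We have
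\[
E^\Q[\ln(\rho_T/\rho_t)\,|\,\F_t]=E^\Q\Big[\frac12\int_t^T|\theta_s|^2ds\,\Big|\,\F_t\Big]\le c:=\frac T2\|\theta\|_\infty^2 .
\]
Bayes' rule and Jensen's inequality therefore yield, for every $G\in L^1(\Q)$,
\begin{equation}\label{eq:jensen}
E[e^G|\F_t]=E^\Q\big[e^{G-\ln(\rho_T/\rho_t)}\big|\F_t\big]\ge\exp\big(E^\Q[G|\F_t]-c\big).
\end{equation}

\subsection{Solution for unbounded terminal data}

\begin{theorem}\label{thm:bsde}
Under Assumption \ref{ass}, BSDE \eqref{eq:bsde} has exactly one solution $(Y,Z)$ such that
\begin{equation}\label{eq:class}
E\Big[\sup_{t\le T}e^{p\alpha Y_t^+}+\sup_{t\le T}e^{\varepsilon Y_t^-}\Big]<\infty .
\end{equation}
This solution does not depend on the choice of $p$ and $\varepsilon$, and
\begin{equation}\label{eq:Zmom}
E\Big[\Big(\int_0^T|Z_t|^2dt\Big)^r\Big]<\infty\qquad\text{for every }r\ge1.
\end{equation}
\end{theorem}

\begin{proof}
We construct a solution here. Its integrability is checked in Lemma \ref{lem:int}, and uniqueness is proved in Section \ref{sec:uniq}.

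Let $\mathcal B$ be the set of strategies $k$ for which $X^k$ is bounded, and put
\[
J^k_t=E\big[e^{F-(X^k_T-X^k_t)}\big|\F_t\big],\qquad J_t=\essinf_{k\in\mathcal B}J_t^k,\qquad \underline Y_t=E^\Q[F|\F_t]-c .
\]
For $k\in\mathcal B$, the process $X^k$ is a $\Q$-martingale. Thus \eqref{eq:jensen} and the choice $k=0$ give
\begin{equation}\label{eq:bounds}
e^{\underline Y_t}\le J_t\le E[e^F|\F_t].
\end{equation}
Both bounds are continuous processes, and $J_T=e^F$.

\emph{Step 1: $Je^{-X^k}$ is a submartingale for every $k\in\mathcal B$.}
If $k,k'\in\mathcal B$ and $\Gamma\in\F_t$, the strategy equal to $k'$ on $(t,T]\times\Gamma$ and to $k$ elsewhere is in $\mathcal B$. Hence the family $(J^k_t)_{k\in\mathcal B}$ is stable under pairwise minima, and there are $k^n\in\mathcal B$ with $J_t^{k^n}\downarrow J_t$. Given $k\in\mathcal B$, we may take $k^n=k$ on $[0,t]$. Then, for $s\le t$,
\[
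E[J_te^{-X^k_t}|\F_s]=\lim_nE[e^{F-X_T^{k^n}}|\F_s]=\lim_nJ_s^{k^n}e^{-X_s^k}\ge J_se^{-X_s^k}.
\]
In particular $J$ is a submartingale. Its mean $E[J_t]=\inf_{k\in\mathcal B}E[J_t^k]$ is nondecreasing and is an infimum of continuous functions of $t$, so it is right-continuous. We take $J$ c\`adl\`ag.

\emph{Step 2: $Y=\ln J$ solves the equation up to a nondecreasing remainder.}
By Step 1 and the lower bound in \eqref{eq:bounds}, $Y$ is a semimartingale. By martingale representation, we can write
\[
Y_t=Y_0-\int_0^tf(s,Z_s)ds+\int_0^tZ_s\cdot dB_s+D_t,
\]
where $D$ is adapted, c\`adl\`ag and of finite variation, with $D_0=0$. Let $k\in\mathcal B$ and $H=e^{Y_0+A^k+D}$. By \eqref{eq:factor} and integration by parts, the submartingale $Je^{-X^k}$ equals a local martingale plus $\int_0^\cdot\mathcal E^kdH$. Since local martingales of finite variation are constant, this integral is the nondecreasing part of the Doob--Meyer decomposition. Therefore $A^k+D$ is nondecreasing.

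Apply this to the strategy that equals $k^\star$ until $|X^{k^\star}|$ reaches $n$ and equals $0$ afterwards. Up to that time $A^k$ vanishes. Letting $n\to\infty$, we see that $D$ is nondecreasing.

\emph{Step 3: the remainder vanishes.}
For $k\in\mathcal B$, the process $e^{Y-D-X^k}$ is a local submartingale by \eqref{eq:factor}. As $D\ge0$, it is dominated by a multiple of $E[e^F|\F_t]$, so it is a submartingale. Thus $J_0\le E[e^{F-D_T-X_T^k}]$. Put $w_n=1+n(1-e^{-D_T})\in[1,n+1]$. Applying \eqref{eq:jensen} to $G=F-X_T^k+\ln w_n$, we get
\[
\exp\big(\underline Y_0+E^\Q[\ln w_n]\big)\le E\big[w_ne^{F-X_T^k}\big]\le(n+1)J_0^k-nJ_0 .
\]
The infimum of the right-hand side over $k\in\mathcal B$ is $J_0$. Hence $E^\Q[\ln w_n]\le Y_0-\underline Y_0$ for all $n$. Since $w_n\uparrow\infty$ on $\{D_T>0\}$, this event is null. So $D\equiv0$, and $(Y,Z)$ solves \eqref{eq:bsde}.
\end{proof}

\begin{lemma}\label{lem:int}
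We have $E[\sup_te^{\varepsilon\underline Y_t^-}]<\infty$, and the solution just constructed satisfies \eqref{eq:class} and \eqref{eq:Zmom}.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, and by \eqref{eq:jensen} with $G=\varepsilon F^-/2$,
\[
e^{pY_t^+}\le E[e^{F^+}|\F_t]^p,\qquad
e^{\varepsilon Y_t^-}\le e^{\varepsilon\underline Y_t^-}\le e^{(2+\varepsilon)c}\,E[e^{\varepsilon F^-/2}|\F_t]^2 .
\]
Doob's inequality in $L^p$ and in $L^2$ gives the first assertion and \eqref{eq:class}.

For \eqref{eq:Zmom}, let $U_t=\sup_{s\le t}Y_s-Y_t\ge0$. By \eqref{eq:class}, $U_\star=\sup_tU_t$ has moments of all orders. The running maximum of $Y$ increases only when $U=0$, so
\[
d(U_t^2)=\big(|Z_t|^2+2U_tf(t,Z_t)\big)dt-2U_tZ_t\cdot dB_t .
\]
Since $f(t,z)\ge-z\cdot\theta_t-\frac12|\theta_t|^2$, the drift is at least $\frac12|Z_t|^2-(2U_t^2+U_t)|\theta_t|^2$. Hence, for every stopping time $\tau\le T$,
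\[
\frac12\int_0^\tau|Z_t|^2dt\le C(1+U_\star^2)+2\int_0^\tau U_tZ_t\cdot dB_t .
\]
Take $\tau=T\wedge\inf\{t:\int_0^t|Z_s|^2ds\ge n\}$, and let $a_n\le n$ be the $L^r$ norm of $\int_0^\tau|Z_t|^2dt$. By the BDG and Cauchy--Schwarz inequalities, the stochastic integral has $L^r$ norm at most $C_r\|U_\star\|_{L^{2r}}\sqrt{a_n}$. So $a_n\le C'(1+\sqrt{a_n})$ with $C'$ independent of $n$. Thus $(a_n)$ is bounded, and \eqref{eq:Zmom} follows.
\end{proof}

\section{Solution of the utility maximization problem}\label{sec:main}

\subsection{The value function and the optimal strategy}
We can now prove the main theorem of \cite{HLT}.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, let $(Y,Z)$ be the solution given by Theorem \ref{thm:bsde}. Then $V(t,\xi)=-e^{-\alpha(\xi-Y_t)}$, and in particular
\[
V(0,x)=-\exp\big(-\alpha(x-Y_0)\big).
\]
The strategy $\pi^\star$ determined by
\[
\sigma_t^{tr}\pi_t^\star=\Proj_{\sigma_t^{tr}\mathcal C}\Big(Z_t+\frac{\theta_t}\alpha\Big),\qquad t\in[0,T],
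\]
belongs to $\mathcal A_D^{conv}$ and is optimal.
\end{theorem}

\begin{proof}
We follow the martingale optimality principle of \cite{HIM}. By \eqref{eq:factor} with $D=0$, the process $e^{Y-X^k}$ is a local submartingale for every strategy $k$. If $k$ is admissible, this process is in Class (D), and therefore
\[
E\big[e^{F-(X^k_T-X^k_t)}\big|\F_t\big]\ge e^{Y_t}.
\]
It remains to show that $e^{Y-X^{k^\star}}$ is a martingale on $[0,T]$, for then $k^\star$ is admissible and gives equality. Since $e^Y$ is in Class (D) by \eqref{eq:class}, this follows from the next lemma.
\end{proof}

\begin{lemma}\label{lem:key}
Let $(Y,Z)$ be any solution of \eqref{eq:bsde} with $e^Y$ in Class (D). Put $X=X^{k^\star}$ and $L=e^{Y-X}$. Then $L$ is a martingale, and
\begin{equation}\label{eq:LX}
E[L_TX_T^-]\le E[e^F].
\end{equation}
\end{lemma}

\begin{proof}
Let $q=Z-k^\star$. By \eqref{eq:factor}, $dL=Lq\cdot dB$. Hence
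\[
d(LX)=L\,(k^\star+Xq)\cdot dB+L\,k^\star\cdot(Z+\theta-k^\star)\,dt,
\]
and the drift is nonnegative by \eqref{eq:proj} with $k=0$.

For $n\ge1$, let $\tau_n=T\wedge\inf\{t:X_t\le-n\}$. On $[0,\tau_n]$, both $L$ and $|LX|$ are at most $ne^ne^Y$. So, when stopped at $\tau_n$, $L$ is a martingale and $LX$ is a submartingale starting from $0$. Now $X_{\tau_n}=-n$ on $\{\tau_n<T\}$, and $xe^{-x}\le1$. Therefore
\begin{equation}\label{eq:key}
nE\big[L_{\tau_n}1_{\{\tau_n<T\}}\big]+E\big[L_TX_T^-1_{\{\tau_n=T\}}\big]
=E[L_{\tau_n}X_{\tau_n}^-]\le E[L_{\tau_n}X_{\tau_n}^+]\le E[e^F].
\end{equation}
The bound on the first term gives $L_0=E[L_{\tau_n}]\le E[L_T]+E[e^F]/n$. Thus the positive supermartingale $L$ satisfies $E[L_T]\ge L_0$, and so it is a martingale. The bound on the second term gives \eqref{eq:LX}, because $1_{\{\tau_n=T\}}\uparrow1$ a.s.
\end{proof}

\subsection{Uniqueness of the solution}\label{sec:uniq}
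Lemma \ref{lem:key} applies to every solution satisfying \eqref{eq:class}. This leads to the following comparison.

\begin{lemma}\label{lem:comp}
Let $(Y,Z)$ be any solution of \eqref{eq:bsde} satisfying \eqref{eq:class}. Let $Y'$ be an It\^o process with
\[
dY'_t=-g_t\,dt+Z'_t\cdot dB_t,\qquad Y'_T=F,\qquad g_t\ge f(t,Z'_t),
\]
and suppose that $E[\sup_te^{\varepsilon(Y_t')^-}]<\infty$. Then $Y\le Y'$.
\end{lemma}

\begin{proof}
Keep the notation $X,L,q$ of Lemma \ref{lem:key}. The function $h(t,\cdot,\cdot)$ is convex, with gradient $(q_t,-q_t-\theta_t)$ at $(Z_t,k^\star_t)$. So for $k\in K_t$,
\[
h(t,Z'_t,k)\ge f(t,Z_t)+q_t\cdot(Z'_t-Z_t)+(q_t+\theta_t)\cdot(k_t^\star-k).
\]
The last term is nonnegative by \eqref{eq:proj}. Minimizing over $k$ gives $g_t\ge f(t,Z_t)+q_t\cdot(Z'_t-Z_t)$.

Let $\Delta=Y-Y'$. The drift of $L\Delta$ is $L\,\big(g-f(\cdot,Z)-q\cdot(Z'-Z)\big)\ge0$. Hence $L\Delta$, and with it $L\Delta^+$, is a local submartingale. Let $(\nu_n)$ be a localizing sequence, with $\nu_n=T$ eventually a.s. Since $L$ is a martingale,
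\begin{equation}\label{eq:loc}
E[L_{t\wedge\nu_n}\Delta^+_{t\wedge\nu_n}]\le E[L_{\nu_n}\Delta^+_{\nu_n}]=E[L_T\Delta^+_{\nu_n}].
\end{equation}
The variable $\eta=\sup_t\Delta_t^+\le\sup_tY_t^++\sup_t(Y'_t)^-$ has an exponential moment of some positive order. For $\delta>0$, separating the cases $X_T^-\ge\delta\eta$ and $X_T^-<\delta\eta$ gives
\begin{equation}\label{eq:split}
L_T\,\eta\le\delta^{-1}L_TX_T^-+\eta\,e^{F+\delta\eta}.
\end{equation}
The first term on the right is integrable by \eqref{eq:LX}. The second is integrable for small $\delta$ by H\"older's inequality, because $e^F\in L^p$ with $p>1$. As $\Delta_T=0$, the right-hand side of \eqref{eq:loc} tends to $0$ by dominated convergence. Fatou's lemma gives $E[L_t\Delta_t^+]=0$ for every $t$, and $Y\le Y'$ follows by continuity.
\end{proof}

If $(Y,Z)$ and $(Y',Z')$ are two solutions satisfying \eqref{eq:class}, the lemma applied in both directions gives $Y=Y'$. Their martingale parts then agree, so $Z=Z'$ $dt\otimes d\mathbb P$-a.e. This completes the proof of Theorem \ref{thm:bsde}, and with it that of Theorem \ref{thm:main}.

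\begin{remark}
The finite entropy condition of \cite[Lemma 4.3]{HLT} was not needed, but it can be recovered. Indeed, $L_T\ln L_T\le L_TF^++L_TX_T^-$, and both terms are integrable by \eqref{eq:LX} and by \eqref{eq:split} with $F^+$ in place of $\eta$.
\end{remark}

\subsection{Strategies with martingale wealth}
Let $\mathcal A_D^M$ be the set of strategies whose wealth is a $\Q$-martingale. Its definition does not involve $Y$. The next result is proved in \cite[Theorem 4.7]{HLT} under the additional hypothesis that $F$ is bounded from below.

\begin{theorem}\label{thm:mart}
Under Assumption \ref{ass}, the strategy $\pi^\star$ belongs to $\mathcal A_D^M$ and attains
\[
\sup_{\pi\in\mathcal A_D^M}E\big[-e^{-\alpha(X_T^\pi-F)}\big]=-\exp\big(-\alpha(x-Y_0)\big).
\]
\end{theorem}

\begin{proof}
By $|k^\star|\le|Z+\theta|$, \eqref{eq:Zmom} and $\rho_T\in L^2(\mathbb P)$, we have $E^\Q[(\int_0^T|k_t^\star|^2dt)^{1/2}]<\infty$. So $X^{k^\star}$ is a $\Q$-martingale by the BDG inequality. Also $E[e^{F-X_T^{k^\star}}]=e^{Y_0}$ by Lemma \ref{lem:key}.

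Now let $k\in\mathcal A_D^M$. We must show that $E[e^{F-X_T^k}]\ge e^{Y_0}$, and may assume that the left-hand side is finite. Put $Y'_t=X_t^k+\ln E[e^{F-X_T^k}|\F_t]$. The positive martingale $e^{Y'-X^k}$ is a multiple of the stochastic exponential of $\int_0^\cdot(Z'-k)\cdot dB$ for some $Z'$. Hence $dY'_t=-h(t,Z'_t,k_t)dt+Z'_t\cdot dB_t$. Moreover $Y'\ge\underline Y$ by \eqref{eq:jensen}. Lemmas \ref{lem:int} and \ref{lem:comp} give $Y_0\le Y'_0$, as required.
\end{proof}

\section{Conclusions}\label{sec:concl}

The theorem of Hu, Liang and Tang follows from dynamic programming, Jensen's inequality and the estimate \eqref{eq:key}. We close with two comments on the scope of the argument.

(i) Steps 1--3 in the proof of Theorem \ref{thm:bsde} need only $E[e^F]<\infty$ and $F\in L^1(\Q)$, and they produce a solution with $e^Y$ in Class (D). Lemma \ref{lem:key} needs nothing more. So the conclusions of Theorem \ref{thm:main} hold for this solution at the critical exponent $p=1$, a case raised in \cite[Remark 2.2]{HLT}. For deterministic convex generators, the corresponding martingale property was obtained in \cite[Proposition 3.1]{DHR2} by constructing a suitable pair of conjugate functions. We make no claim of uniqueness when $p=1$.

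(ii) The proof relies on the generator coming from an investment problem. It does not replace the theory of general quadratic BSDEs in \cite{Kob,BH1,DHR1}, and we have not treated the applications in Chapters 5--8 of \cite{HLT}. It would be interesting to find analogues of \eqref{eq:key} for the regime switching, consumption and Epstein--Zin models studied there.

\end{document}
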